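\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\FC}{FC}
\title{Cayley graphs with few automorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leemann and de la Salle proved that a finitely generated group which is not virtually abelian is the full automorphism group of one of its finite degree Cayley graphs. We give a short and self-contained proof. Random walks are replaced by the pigeonhole principle and Neumann's covering lemma, and the classification of orientation-rigid groups is no longer needed. The degree obtained is at most quadratic in the number of generators.
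\end{abstract}

\section{Introduction}

Let $G$ be a group and $S\subseteq G\setminus\{1\}$ a symmetric set that generates it. Joining each $g\in G$ to the elements $gs$, for $s\in S$, produces the Cayley graph $\Cay(G,S)$, a connected simple graph of degree $|S|$. Left translations are automorphisms of this graph. When there are no others, the graph is called a \emph{graphical regular representation} (GRR) of $G$.

The purpose of this note is to give an elementary proof of the main theorem of~\cite{LS22}.

\begin{theo}[Leemann--de la Salle]\label{thm:main}
Let $G$ be a finitely generated group that is not virtually abelian. There is a finite symmetric generating set $S\subseteq G\setminus\{1\}$ such that every automorphism of $\Cay(G,S)$ is a left translation.
\end{theo}

This was the last open case, for finitely generated groups, of a conjecture of Watkins~\cite{Wat76}. Finite groups had been settled by a long series of works ending with~\cite{God}, and groups with an element of large order in~\cite{LS21}. Combined with~\cite{LS21}, the theorem gives the following classification, also from~\cite{LS22}.

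\begin{coro}\label{cor:main}
If $G$ is infinite and finitely generated, these conditions are equivalent:
\begin{enumerate}
\item\label{it:grr} $G$ has a GRR;
\item\label{it:fin} $G$ has a GRR of finite degree;
\item\label{it:alg} $G$ is neither abelian nor generalized dicyclic.
\end{enumerate}
\end{coro}

Sutherland~\cite{Sut} has recently extended the existence of GRRs to infinite groups of any cardinality, using \cite[Theorem~7]{LS21} and a theorem of Banakh and Protasov on quadratic inequalities~\cite{BP}. His graphs have infinite degree, so his result does not contain Theorem~\ref{thm:main}.

\subsection{Consequences}

The applications in \cite{LS22} to discrete automorphism groups and to local-to-global rigidity follow from Theorem~\ref{thm:main} and \cite{ST} as they do there. Our construction also gives some control on the generating set.

\begin{coro}\label{cor:control}
Let $G$ be a $d$-generated group that is not virtually abelian.
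\begin{enumerate}
\item\label{it:degree} $G$ has a GRR of degree at most $50d(d+2)$.
\item\label{it:extend} Any finite set $E\subseteq G\setminus\{1\}$ is contained in a finite set $S$ for which $\Cay(G,S)$ is a GRR.
\end{enumerate}
\end{coro}

The proof in \cite{LS22} also yields the second item, and gives a bound of order $d^6$ in the first.

\subsection{About the proof}

The argument of \cite{LS22} has three ingredients. The first is the orientation-rigidity theorem \cite[Theorem~7]{LS21}, which recovers the labels $s$ of the edges from their colours $\{s,s^{-1}\}$. The second is a procedure, going back to de la Salle and Tessera~\cite{ST}, that adds generators until the colours can be read from numbers of triangles. The third, \cite[Proposition~4.4]{LS22}, supplies these generators, which have to avoid finitely many quadratic equations. Its proof uses random walks, Tointon's theorem on commuting probabilities~\cite{Toi}, and a series of reductions to nilpotent groups. Amir, Blachar, Gerasimova and Kozma \cite[Theorem~5.1]{ABGK} later proved the main case of a conjecture on random walks that was proposed in \cite[Section~6]{LS22} as a way to shorten this third part.

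We keep the second ingredient, with the same four new generators at each step as in \cite[Lemma~4.7]{LS22}, and make two changes.

First, we only use generators with infinite conjugacy class. The step that adds a triangle then needs no case distinction on centralizers, and the third ingredient reduces to the few lines of Proposition~\ref{prop:avoid}. The idea of that proposition has precedents. A link between squares and centralizers appears in \cite[Lemma~4.3]{LS22}. Closer still, in a work on factorizations of groups, Kabenyuk \cite[Lemma~4.2]{Kab} uses centralizers and Neumann's lemma to show that if finitely many translated fibres of the square map cover an infinite group, then its FC-centre has finite index. Proposition~\ref{prop:avoid} is a variant in which cosets of infinite index are also allowed in the cover.

Second, we observe that a triangle added at a generator $s$ already tells $s$ from $s^{-1}$, once the colours of its sides are known. Running the procedure in two rounds therefore makes the first ingredient unnecessary.

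No result from the works above is used in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:background} contains two classical lemmas, with their proofs. Section~\ref{sec:construction} states the key proposition, which is proved in Section~\ref{sec:squares}. The results of this introduction are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:directed} deals with oriented graphs.

\section{Group theory background}\label{sec:background}

For subsets $A,B$ of a group $G$ we write $AB=\{ab\mid a\in A,\ b\in B\}$ and $A^2=AA$. The centralizer of $a\in G$ is denoted by $C_G(a)$. The elements whose centralizer has finite index, that is, whose conjugacy class is finite, form a subgroup $\FC(G)$, the \emph{FC-centre} of $G$.

A group is \emph{virtually abelian} if it has an abelian subgroup of finite index. A non-abelian group is \emph{generalized dicyclic} if it has an abelian subgroup $A$ of index $2$ and an element of order $4$ outside $A$ that conjugates every element of $A$ to its inverse. The latter notion is only needed for Corollary~\ref{cor:main}.

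\begin{defi}
A subset of $G$ is \emph{small} if it is contained in a finite union of left cosets of subgroups of infinite index.
\end{defi}

Finite unions and left translates of small sets are small, and so are finite subsets of an infinite group. Moreover,
\begin{equation}\label{eq:conj}
\{y\in G\mid y^{-1}ay=b\}\text{ is small whenever }a\notin\FC(G)\text{ and }b\in G.
\end{equation}
Indeed, if this set is not empty, it is a left coset of $C_G(b)$, and $b$ is conjugate to~$a$.

\begin{lemm}[B.~H.~Neumann \cite{Neu}]\label{lem:neumann}
No group is a small subset of itself.
\end{lemm}
\begin{proof}
Suppose that $G$ is covered by finitely many left cosets of the infinite index subgroups $H_1,\dots,H_r$, with $r$ minimal. Some left coset of $H_r$ does not occur in the cover, so it is covered by finitely many left cosets of $H_1,\dots,H_{r-1}$. By translation the same holds for every left coset of $H_r$, and hence for $G$. This contradicts minimality.
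\end{proof}

\begin{lemm}\label{lem:FC}
If $G$ is $d$-generated and not virtually abelian, then $\FC(G)$ has infinite index, and $G$ is generated by at most $d$ elements of $G\setminus\FC(G)$.
\end{lemm}
\begin{proof}
If $\FC(G)$ had finite index, it would be generated by a finite set $A$. Its centre $\FC(G)\cap\bigcap_{a\in A}C_G(a)$ would then be an abelian subgroup of finite index in $G$, which is excluded. In particular, among $d$ generators of $G$ there is some $x\notin\FC(G)$. Replace each generator $y$ that lies in $\FC(G)$ by $xy$.
\end{proof}

\section{Constructing Cayley graphs with few automorphisms}\label{sec:construction}

As in \cite{LS21}, rigidity will be visible among the neighbours of a single vertex. For a finite symmetric set $S\subseteq G\setminus\{1\}$, the \emph{link} $L(S)$ is the graph with vertex set $S$ in which $x$ and $y$ are adjacent when $x^{-1}y\in S$. If $S$ generates $G$, this is the graph induced by $\Cay(G,S)$ on the neighbours of $1$.

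The degree of $x$ in $L(S)$ is $|S\cap xS|$, the number of triangles on the edge $\{1,x\}$. Since $|S\cap xS|=|x^{-1}S\cap S|$, the vertices $x$ and $x^{-1}$ always have the same degree. Degrees alone will therefore not suffice to prove the following statement, and we shall also use adjacency.

\begin{prop}\label{prop:link}
Let $G$ be a group in which $\FC(G)$ has infinite index, and let $S_0\subseteq G\setminus\FC(G)$ be finite and symmetric. There is a finite symmetric set $S$, with $S_0\subseteq S\subseteq G\setminus\{1\}$, such that every automorphism of $L(S)$ fixes $S_0$ pointwise.
\end{prop}

\section{Squares and cosets}\label{sec:squares}

This section proves Proposition~\ref{prop:link}. Throughout, $G$ is a group in which $\FC(G)$ has infinite index. In particular $\FC(G)$ and all finite subsets of $G$ are small.

\subsection{Avoiding square roots}

The equation $gag=b$ says that $ag$ is a square root of $ab$. Its solutions need not form a small set, but finitely many such equations can always be avoided.

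\begin{prop}\label{prop:avoid}
If $C\subseteq G$ is small and $F\subseteq G$ is finite, there is $g\in G\setminus C$ such that $gag\neq b$ for all $a,b\in F$.
\end{prop}
\begin{proof}
Put $n=|F|^2$ and take $x_0,\dots,x_n$ in distinct left cosets of $\FC(G)$. For $i\neq j$, $a\in F$ and $y\in G$ we have
\[
(x_iy)\,a\,(x_iy)=(x_jy)\,a\,(x_jy)
\iff
y^{-1}(x_j^{-1}x_i)\,y=a\,x_jx_i^{-1}a^{-1}.
\]
As $x_j^{-1}x_i\notin\FC(G)$, the solutions $y$ form a small set by~\eqref{eq:conj}. Lemma~\ref{lem:neumann} provides an element $y$ outside all these sets and outside all the sets $x_i^{-1}C$. Then $x_0y,\dots,x_ny$ lie outside $C$, and each of the $n$ equations $gag=b$ is satisfied by at most one of these $n+1$ elements. So one of them satisfies none.
\end{proof}

\subsection{Counting triangles}

We now add one triangle at a chosen generator and record the effect on the link.

\begin{lemm}\label{lem:triangle}
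Let $S\subseteq G\setminus\{1\}$ be finite and symmetric, and let $s\in S\setminus\FC(G)$. There is $g\in G$ such that, with $h=s^{-1}g$ and $\Delta=\{g,h,g^{-1},h^{-1}\}$:
\begin{enumerate}
\item[(a)] $\Delta$ consists of four distinct elements, none of them in $S\cup\FC(G)$;
\item[(b)] the edges of $L(S\cup\Delta)$ with an endpoint in $S$ are exactly those of $L(S)$, together with $\{s,g\}$ and $\{s^{-1},h\}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $F=S\cup S^2$, a finite symmetric set containing $1$. We claim that $g$ can be chosen so that $Q=\{g,s^{-1}g\}$ satisfies
\begin{align}
Q\cap(F\cup\FC(G))&=\emptyset,\label{eq:Q1}\\
Q^{-1}Q\cap S&=\emptyset,\label{eq:Q2}\\
Q^2\cap(S\cup\{1\})&=\emptyset.\label{eq:Q3}
\end{align}
Condition \eqref{eq:Q1} excludes a small set of elements $g$. So does \eqref{eq:Q2}, by \eqref{eq:conj}, because $Q^{-1}Q=\{1,g^{-1}sg,g^{-1}s^{-1}g\}$. If \eqref{eq:Q3} fails, then $gag\in\{1,s\}(S\cup\{1\})\subseteq F$ for some $a\in\{1,s^{-1}\}\subseteq F$. The claim thus follows from Proposition~\ref{prop:avoid}.

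By \eqref{eq:Q3}, the two-element sets $Q$ and $Q^{-1}$ are disjoint. By \eqref{eq:Q1}, their union $\Delta$ misses $F\cup\FC(G)$. This gives (a).

For (b), let $t\in S$ be adjacent to $x$ in $L(S\cup\Delta)$, so that $y=t^{-1}x$ belongs to $S\cup\Delta$. If one of $x,y$ is in $S$, the other is in $S^2$ and hence not in $\Delta$. Both are then in $S$, and $\{t,x\}$ is an edge of $L(S)$. Otherwise $x,y\in\Delta$, and we look at $t=xy^{-1}$. By \eqref{eq:Q2}, $x$ and $y$ are not both in $Q^{-1}$. By \eqref{eq:Q3}, applied to $t$ or to $t^{-1}$, we cannot have one in $Q$ and the other in $Q^{-1}$. So $\{x,y\}=\{g,h\}$, and $(t,x)$ is $(s,g)$ or $(s^{-1},h)$. Conversely, these two pairs are edges, as are the edges of $L(S)$.
\end{proof}

We call the replacement of $S$ by $S\cup\Delta$ a \emph{move at $s$}. By (b), a move creates no edge between existing vertices. It increases the common degree of $s$ and $s^{-1}$ and leaves the other existing degrees unchanged. Each new vertex has degree at most $4$, since it has at most one neighbour in $S$ and at most three in $\Delta$.

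\begin{proof}[Proof of Proposition~\ref{prop:link}]
\emph{First round.} Starting from $S_0$, make one move at each $s\in S_0$ in turn, and let $g_s$ be the element $g$ used in this move. The resulting set $S_1$ is disjoint from $\FC(G)$. By Lemma~\ref{lem:triangle}, when $g_s$ is created its only neighbour in $S_0$ is $s$, and $g_s^{-1}$ has no neighbour in $S_0$. Hence, in $L(S_1)$ and after any further moves,
\begin{equation}\label{eq:marker}
s\text{ is the only element of }S_0\text{ adjacent to }g_s\text{ or to }g_s^{-1}.
\end{equation}

\emph{Second round.} Go through the pairs $\{t,t^{-1}\}\subseteq S_1$ one after the other. For each of them, make moves at $t$ until its degree is at least $5$ and differs from the degrees of the pairs already treated. Let $S$ be the final set. In $L(S)$, distinct pairs of $S_1$ have distinct degrees, all at least $5$, while the vertices of $S\setminus S_1$ have degree at most $4$.

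An automorphism $\psi$ of $L(S)$ therefore sends every $t\in S_1$ to $t$ or $t^{-1}$. So for $s\in S_0$, the vertex $\psi(s)$ lies in $S_0$ and is adjacent to $\psi(g_s)\in\{g_s,g_s^{-1}\}$. By \eqref{eq:marker}, $\psi(s)=s$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:FC}, $\FC(G)$ has infinite index and is disjoint from some finite symmetric generating set $S_0$. Let $S$ be given by Proposition~\ref{prop:link}, and let $\phi$ be an automorphism of $\Cay(G,S)$. For each $g\in G$, the map $x\mapsto\phi(g)^{-1}\phi(gx)$ is an automorphism of $\Cay(G,S)$ fixing $1$, so it restricts to an automorphism of $L(S)$. Thus $\phi(gs)=\phi(g)s$ for all $g\in G$ and $s\in S_0$. Since $S_0$ is symmetric and generates $G$, we get $\phi(g)=\phi(1)g$ for all $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
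We recall the deduction from \cite{LS22}. Clearly \ref{it:fin} implies \ref{it:grr}. An abelian group with an element of order greater than $2$, or a generalized dicyclic group, has no GRR~\cite{Wat71}, so \ref{it:grr} implies \ref{it:alg}. Assume \ref{it:alg}. If $G$ is not virtually abelian, Theorem~\ref{thm:main} gives \ref{it:fin}. Otherwise $G$ has an element of infinite order, and we apply the main theorem of \cite{LS21}: a group of finite rank $d$ that is neither abelian nor generalized dicyclic, and has an element of order at least $(2d)^{36}$ (possibly infinite), has a GRR of finite degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
For \ref{it:degree}, Lemma~\ref{lem:FC} lets us take for $S_0$ a union of at most $d$ pairs $\{s,s^{-1}\}$. The first round has at most $2d$ moves, so $S_1$ is a union of at most $5d$ pairs. In the second round, the $i$-th pair needs at most $i+4$ moves, because it has to reach degree $5$ and then avoid $i-1$ values. Hence
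\[
|S|\leq 10d+4\sum_{i=1}^{5d}(i+4)=50d(d+2).
\]

For \ref{it:extend}, note that Lemma~\ref{lem:triangle} allows $S$ to meet $\FC(G)$. Start from $S_0\cup E\cup E^{-1}$ and make the first round of moves at the elements of $S_0$, obtaining $S_1$. In the second round treat only the pairs in $S_1\setminus\FC(G)$, with the threshold $5$ replaced by $|S_1|\geq5$. The vertices of $S_1\cap\FC(G)$ gain no neighbour in this round, so their degrees remain less than $|S_1|$. An automorphism of $L(S)$ thus sends each $t\in S_1\setminus\FC(G)$ to $t^{\pm1}$, and the proof ends as before.
\end{proof}

\section{Directed and oriented graphs}\label{sec:directed}

For a generating set $T\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} has an arc from $g$ to $gt$ for all $g\in G$ and $t\in T$. It is \emph{oriented} if $T\cap T^{-1}=\emptyset$. The same construction recovers the following case of the results of \cite[Section~7]{LS22}.

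\begin{prop}
A finitely generated group $G$ that is not virtually abelian has an oriented Cayley digraph of finite degree whose automorphisms are all left translations.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:triangle}(a), a move never adds an element of order $2$. Let $S_0$ be as in the proof of Theorem~\ref{thm:main} and let $S_1$ be the result of the first round. The symmetric set $S_1\setminus S_0$ misses $\FC(G)$ and has no element of order $2$. It generates $G$, because $s=g_s(s^{-1}g_s)^{-1}$ for $s\in S_0$. Using it in place of $S_0$, we obtain a GRR $\Cay(G,S)$ with $S$ finite and without elements of order $2$. Write $S=T\sqcup T^{-1}$. Every automorphism of the Cayley digraph of $T$ is an automorphism of $\Cay(G,S)$, hence a left translation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGK} G.~Amir, G.~Blachar, M.~Gerasimova and G.~Kozma, \emph{Probabilistic laws on infinite groups}, arXiv:2304.09144.

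\bibitem{BP} T.~Banakh and I.~Protasov, \emph{Zariski topologies on groups}, arXiv:1001.0601.

\bibitem{God} C.~D.~Godsil, \emph{GRRs for nonsolvable groups}, in Algebraic methods in graph theory (Szeged, 1978), Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, 1981, 221--239.

\bibitem{Kab} M.~Kabenyuk, \emph{Dense exact factorizations of countable topological groups}, arXiv:2611.08171.

\bibitem{LS21} P.-H.~Leemann and M.~de la Salle, \emph{Cayley graphs with few automorphisms}, J. Algebraic Combin. 53 (2021), 1117--1146.

\bibitem{LS22} P.-H.~Leemann and M.~de la Salle, \emph{Cayley graphs with few automorphisms: the case of infinite groups}, Ann. H. Lebesgue 5 (2022), 73--92; arXiv:2010.06020.

\bibitem{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{ST} M.~de la Salle and R.~Tessera, \emph{Characterizing a vertex-transitive graph by a large ball}, J. Topol. 12 (2019), 705--743.

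\bibitem{Sut} A.~J.~Sutherland, \emph{Watkins's conjecture holds for all infinite groups}, arXiv:2610.01049.

\bibitem{Toi} M.~C.~H.~Tointon, \emph{Commuting probabilities of infinite groups}, J. London Math. Soc. (2) 101 (2020), 1280--1297.

\bibitem{Wat71} M.~E.~Watkins, \emph{On the action of non-Abelian groups on graphs}, J. Combin. Theory Ser. B 11 (1971), 95--104.

\bibitem{Wat76} M.~E.~Watkins, \emph{Graphical regular representations of free products of groups}, J. Combin. Theory Ser. B 21 (1976), 47--56.

\end{thebibliography}

\end{document}
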